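\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}
\newcommand{\tdlcsc}{t.d.l.c.s.c.}
\newcommand{\triv}{\{1\}}

\title{Simple elementary groups with rank greater than 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The decomposition ranks of topologically simple, elementary totally disconnected, locally compact groups are determined. They are $2$ and the ordinals $\omega^\lambda+1$ with $\lambda$ a countable limit ordinal. This answers in the negative the question, recorded by Caprace and Monod, of whether all such groups have rank $2$. It is also shown that every elementary group is a quotient of an open subgroup of a topologically simple elementary group.
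\end{abstract}

\maketitle

\section{Introduction}

A totally disconnected, locally compact, second countable (\tdlcsc) group is \emph{elementary} if it belongs to the smallest class of such groups that contains the profinite and the discrete ones and is closed under extensions and under countable increasing unions of open subgroups. The \emph{discrete residual}, $\Res(G)$, of $G$ is the intersection of its open normal subgroups. Wesolek, who introduced elementary groups in \cite{Wes}, attached to each of them a countable ordinal $\xi(G)$, the \emph{decomposition rank}. It satisfies $\xi(\triv)=1$ and, for $G\ne\triv$,
\begin{equation}\label{eq:xi}
\xi(G)=\sup\left\{\xi(\Res(O))\mid O\leq G\text{ compactly generated and open}\right\}+1 .
\end{equation}
Thus a non-trivial group has rank $2$ when its compactly generated open subgroups are residually discrete. The subject of this paper is the rank of elementary groups that are \emph{topologically simple}, that is, have exactly two closed normal subgroups.

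Discrete simple groups are elementary of rank $2$, and so are the non-discrete topologically simple unions of compact groups found in \cite{Wil}. Problem~9.3 in the list \cite{CMlist} of Caprace and Monod asks for a characterisation of the topologically simple elementary groups and, specifically, whether they all have rank $2$. The closest earlier work is that of Reid and Wesolek \cite{RWdense} on the larger class of topologically characteristically simple groups. Finite ranks greater than $2$ do not occur in that class, but infinite rank does, the examples being topological versions of the wreath powers of Hall \cite{Hall}. Iterating constructions of this kind, Reid \cite{Reid} obtained elementary groups of rank $\omega^2+1$ and Pinto e Silva \cite{PeS} groups of rank $\omega^\omega+1$.

The question is answered here by finding all ranks that occur. Theorem~\ref{thm:main} states that these are
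\[
2\qquad\text{and}\qquad \omega^\lambda+1,\quad \lambda\text{ a countable limit ordinal}.
\]
Hence there are topologically simple elementary groups with rank greater than $2$, but none with rank strictly between $2$ and $\omega^\omega+1$. The reason for the gap is that, in a simple group, finitely many conjugates of any non-trivial subgroup suffice to approximate a given compactly generated open subgroup, and this forces ranks to be added to one another. The examples come from Theorem~\ref{thm:embed}, which shows that every elementary group is a quotient of an open subgroup of a topologically simple elementary group. Simplicity therefore places no restriction on the sections of an elementary group.

Facts about the rank are gathered in \S\ref{sec:rank}, and a lower bound for the rank of a group generated by conjugates is proved in \S\ref{sec:conj}. The constructions are set out in \S\ref{sec:covers}. The two theorems are proved in \S\ref{sec:main}, which ends with an example having rank $\omega^\omega+1$.

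\section{Rank techniques}\label{sec:rank}

All groups are \tdlcsc\ and homomorphisms are continuous, so that surjective homomorphisms are open. Limit ordinals are non-zero and $[a,b]=aba^{-1}b^{-1}$. If $L$ is compactly generated and $V\leq L$ is compact and open, then $L/V$ is the vertex set of a connected, locally finite, $L$-invariant graph, called a \emph{Cayley--Abels graph}. Note that $\Res(H)\leq\Res(G)$ whenever $H$ is a closed subgroup of $G$.

\subsection{The decomposition rank}

Apart from \eqref{eq:xi}, the only result about elementary groups that is quoted is the following, for which see \cite[Theorem~1.3 and \S4]{Wes}.

\begin{theorem}\label{thm:Wes}
Let $G$ be elementary and $H$ be a closed subgroup or a Hausdorff quotient of $G$. Then $H$ is elementary and $\xi(H)\leq\xi(G)$.
\end{theorem}

The formulas are simpler in terms of the ordinal $\rho(G)$ defined by $\xi(G)=\rho(G)+1$. We have $\rho(\triv)=0$ and, for $G\neq\triv$,
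\begin{equation}\label{eq:rho}
\rho(G)=\sup\left\{\rho(\Res(O))+1\mid O\leq G\text{ compactly generated and open}\right\}.
\end{equation}
In particular:
\begin{itemize}
\item $\rho(G)=\rho(\Res(G))+1$ if $G\ne\triv$ is compactly generated;
\item $\rho(G)=\sup_i\rho(G_i)$ if $G$ is the directed union of open subgroups $G_i$; and
\item $\rho(G)\leq1$ if $G$ is compact, discrete or abelian.
\end{itemize}

The next three lemmas are versions of known facts, see \cite[\S4]{Wes} and \cite[\S3]{RWdense}. Their short proofs are included.

\begin{lemma}\label{lem:ext}
If $\psi:G\to H$ is a homomorphism of elementary groups, then $\rho(G)\leq\rho(\ker\psi)+\rho(H)$.
\end{lemma}
\begin{proof}
Use induction on $\rho(H)$. The claim is clear if $G$ or $H$ is trivial. Otherwise, let $O\leq G$ be compactly generated and open. Then $\psi(O)$ lies in a compactly generated open subgroup $O'$ of $H$, and $\psi$ maps $\Res(O)$ into $\Res(O')$. Hence
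\[
\rho(\Res(O))+1\leq\rho(\ker\psi)+\rho(\Res(O'))+1\leq\rho(\ker\psi)+\rho(H).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:values}
If $\rho(G)\geq\alpha$, then $G$ has a closed subgroup $H$ with $\rho(H)=\alpha$.
\end{lemma}
\begin{proof}
Choose a closed subgroup $H$ with $\rho(H)$ least subject to $\rho(H)\geq\alpha$. If $\rho(H)>\alpha$, then \eqref{eq:rho} gives $O\leq H$ with $\alpha\leq\rho(\Res(O))<\rho(H)$, contrary to that choice.
\end{proof}

\begin{lemma}\label{lem:cocompact}
Let $L$ be compactly generated and $N$ be a closed, cocompact subgroup of $L$ with open normaliser. Then $N$ is compactly generated and $\Res(N)=\Res(L)$.
\end{lemma}
\begin{proof}
Compact generation passes to closed, cocompact subgroups. Let $V$ be a compact open subgroup normalising $N$. Then $NV$ has finite index in $L$. Each open normal subgroup of $NV$ thus has finitely many conjugates in $L$, and so $\Res(L)\leq\Res(NV)$.

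It suffices now to show that $\Res(NV)\leq Q$ for every open normal subgroup $Q$ of $N$. The intersection of the $V$-conjugates of $Q$ is still open in $N$, and so it may be assumed that $V$ normalises $Q$. Since $N/Q$ is discrete and finitely generated, every sufficiently small open normal subgroup $V_1$ of $V$ centralises it. For such $V_1$, the group $QV_1$ is open and normal in $NV$, and the intersection of these groups is $Q$.
\end{proof}

Given a countable family of compact open subgroups $U_i\leq H$, the \emph{restricted product} $\bigoplus_i(H,U_i)$ consists of the families $(h_i)$ with $h_i\in U_i$ for all but finitely many $i$, and has $\prod_iU_i$ as a compact open subgroup. It is an increasing union of open subgroups of the form $H^m\times K$ with $K$ compact. Hence it is elementary if $H$ is and, by Lemma~\ref{lem:ext},
\begin{equation}\label{eq:product}
\rho\Big(\bigoplus_i(H,U_i)\Big)\leq\rho(H)\cdot\omega .
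\end{equation}

An ordinal $\alpha=\omega^\lambda$ with $\lambda$ a countable limit ordinal will be called a \emph{limit power}. If $\beta,\gamma<\alpha$, then $\beta+\gamma<\alpha$ and $\beta\cdot\omega<\alpha$. Also, since $\alpha$ is a limit ordinal, $\rho(G)\leq\alpha$ if and only if $\rho(O)<\alpha$ for every compactly generated open $O\leq G$.

\subsection{Normal subgroups of infinite rank}

The next proof compares normal subgroups through their actions on the neighbours of a vertex, a method taken from \cite{CMpieces} and \cite{RWchief}.

\begin{lemma}\label{lem:minimal}
Let $Y$ be compactly generated and elementary. There are closed normal subgroups $Z_1,\dots,Z_k$ of $Y$, with $k\geq0$, such that each $Z_i$ has infinite rank and every closed normal subgroup of infinite rank contains one of them.
\end{lemma}
\begin{proof}
Fix a compact open $V\leq Y$ and a Cayley--Abels graph on $Y/V$, and let $V_1$ be the kernel of the action of $V$ on the neighbours of the trivial coset. For a closed normal subgroup $Z$ of $Y$ put $\ell(Z)=(Z\cap V)V_1$. The function $\ell$ takes only finitely many values. Two observations about closed normal subgroups of $Y$ are needed.

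(a) \emph{If $Z'\leq Z$ and $\ell(Z')=\ell(Z)$, then $\rho(Z/Z')\leq2$.} Indeed, for adjacent vertices $x$ and $y$, the stabilisers satisfy $Z_x=Z'_x(Z_x\cap Z_y)$. The group $Z'Z_x$ is therefore independent of $x$. Hence it is normal, and $Z/Z'$ is compact-by-discrete.

(b) \emph{If $A_1$ and $A_2$ have finite rank, then so has $A=\overline{A_1A_2}$.} Indeed, $A=A_1A_2C$ for any compact open $C\leq A$. Thus $A/A_1$ is a quotient of $A_2C$, and $\rho(A)\leq\rho(A_1)+\rho(A_2)+1$.

Let $Z'$ be the intersection of a chain of closed normal subgroups of infinite rank. Compactness of $V$ gives a member $Z$ of the chain with $\ell(Z)=\ell(Z')$, and so $Z'$ has infinite rank by (a) and Lemma~\ref{lem:ext}. By Zorn's Lemma, every closed normal subgroup of infinite rank contains a minimal one.

Suppose that $Z_1,Z_2,\dots$ are infinitely many distinct minimal ones and put $T_j=\overline{Z_1\cdots Z_j}$. Choose $j$ with $\ell(T_j)=\ell(T_{j+1})$ and write $Z=Z_{j+1}$. By (a) and Lemma~\ref{lem:ext}, the kernel of $Z\to T_{j+1}/T_j$ has infinite rank, whence $Z\leq T_j$. For $i\leq j$, the group $Z\cap Z_i$ has finite rank and contains $[Z,Z_i]$. The closure, $A$, of the product of these $j$ groups has finite rank by (b), and $T_j$ centralises $Z/A$. Then $Z/A$ is abelian and $Z$ has finite rank, which is a contradiction.
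\end{proof}

\section{The rank of a group generated by conjugates}\label{sec:conj}

Throughout this section, $G$ is elementary, $V$ is a compact open subgroup of $G$, and $L$ is a compactly generated subgroup of $G$ containing $V$. For a closed subgroup $X$ and a non-empty subset $F$ of $G$, put
\[
X^F:=\overline{\langle fXf^{-1}\mid f\in F\rangle}.
\]
When $F$ is finite, $X^F$ inherits from $X$ each of the properties of being compactly generated and of having open normaliser. In all cases $\Res(X)^F\leq\Res(X^F)$.

\begin{definition}
A subgroup $N$ of $G$ \emph{fills} $L$ if $L\subseteq NV$ or, equivalently, if $N\cap L$ is transitive on $L/V$.
\end{definition}

\begin{lemma}\label{lem:fill}
\begin{enumerate}
\item\label{fill1} If $X^F$ fills $L$, then so does $X^{F_0}$ for some finite, non-empty $F_0\subseteq F$.
\item\label{fill2} If $N\neq\triv$ is closed, has open normaliser and fills $L$, then $\Res(L)\leq N$ and $\rho(N)\geq\rho(L)$.
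\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{fill1} Choose a Cayley--Abels graph on $L/V$. Since it is connected, a subgroup fills $L$ if and only if it meets each of the finitely many cosets adjacent to $V$. These cosets are open, and so each contains a finite product of elements of the groups $fXf^{-1}$.

\eqref{fill2} By Lemma~\ref{lem:cocompact}, $N\cap L$ is compactly generated and $\Res(N\cap L)=\Res(L)$. Hence $\rho(N\cap L)=\rho(L)$ if $\Res(L)\ne\triv$. In the remaining case, $\rho(L)\leq1\leq\rho(N)$.
\end{proof}

The following proposition is the source of the restriction on ranks. It says that, if the conjugates of every sufficiently large subgroup of $X$ fill $L$, then almost all of the rank of $X$ is added to that of $L$.

\begin{proposition}\label{prop:stack}
Let $X\leq G$ be closed with open normaliser and $F\subseteq G$ be non-empty. Suppose that $Z^F$ fills $L$ for every closed subgroup $Z\leq X$ of infinite rank. If $\rho(X)\geq\omega+\beta$, then
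\[
\rho(X^F)\geq\rho(L)+\beta .
\]
\end{proposition}
\begin{proof}
The proof is by induction on $\beta$, for all $X$ and $F$ at once. If $\beta=0$, then $X$ has infinite rank and $X^{F_0}$ fills $L$ for some finite $F_0\subseteq F$, and Lemma~\ref{lem:fill}\eqref{fill2} applies. The limit step is immediate.

Assume the result for $\beta$ and let $\rho(X)\geq\omega+\beta+1$. By \eqref{eq:rho}, there is a compactly generated open subgroup $Y$ of $X$ with $\rho(\Res(Y))\geq\omega+\beta$. Replace $Y$ by the group generated by its conjugates under a compact open subgroup of $N_G(X)$, so that $Y$ has open normaliser in $G$. Then $X':=\Res(Y)$ has open normaliser too.

Let $Z_1,\dots,Z_k$ be the subgroups of $Y$ given by Lemma~\ref{lem:minimal}. There is a finite, non-empty $F_0\subseteq F$ such that every $Z_i^{F_0}$ fills $L$. Put $F'=F_0Y$. If $Z\leq X'$ is closed and has infinite rank, then $Z^Y$ contains some $Z_i$, and so $Z^{F'}=(Z^Y)^{F_0}$ fills $L$. The inductive hypothesis therefore gives $\rho((X')^{F'})\geq\rho(L)+\beta$. On the other hand,
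\[
(X')^{F'}=\Res(Y)^{F_0}\leq\Res(Y^{F_0}),
\]
and $Y^{F_0}$ is a non-trivial, compactly generated, closed subgroup of $X^F$. Hence
\[
\rho(X^F)\geq\rho(\Res(Y^{F_0}))+1\geq\rho(L)+\beta+1.\qedhere
\]
\end{proof}

\section{Covers and wreath powers}\label{sec:covers}

The simple groups will be limits of sequences in which each term is, modulo a compact kernel, an open subgroup of the next. This section describes the limit and the step that is to be repeated.

\subsection{Covers and their limits}

\begin{definition}
A \emph{pair} $(L,U)$ is a group $L$ together with a compact open subgroup $U$. A \emph{cover} of $(L,U)$ is a pair $(L',U')$ together with an open subgroup $O\leq L'$ and a surjective homomorphism $\pi:O\to L$ such that $\pi^{-1}(U)=U'$.
\end{definition}

Covers compose in the obvious way. Suppose that $(L_{n+1},U_{n+1})$ covers $(L_n,U_n)$, by means of $\pi_{n+1}:O_{n+1}\to L_n$, for every $n\geq0$. Put
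\[
G_n:=\Big\{(x_m)\in\prod_{m\geq n}L_m\ \Big|\ x_{m+1}\in O_{m+1}\text{ and }\pi_{m+1}(x_{m+1})=x_m\text{ for all }m\geq n\Big\}.
\]
The projection $p_n:G_n\to L_n$ is surjective and $p_n^{-1}(U_n)$ is the profinite group $U_\infty:=\varprojlim U_m$. Hence $G_n$ is a \tdlcsc\ group. Deleting the first coordinate identifies $G_n$ with the open subgroup $p_{n+1}^{-1}(O_{n+1})$ of $G_{n+1}$. The \emph{limit} of the sequence is the increasing union $L_\infty:=\bigcup_nG_n$, in which every $G_n$ is open.

The pair $(L_\infty,U_\infty)$ covers $(L_n,U_n)$ by means of $p_n$, and the kernels $K_n:=\ker p_n$ are compact, decrease with $n$ and have trivial intersection. If every $L_n$ is elementary, then so is $L_\infty$ and, by Theorem~\ref{thm:Wes} and Lemma~\ref{lem:ext},
\begin{equation}\label{eq:limit}
\sup_n\rho(L_n)\leq\rho(L_\infty)\leq\sup_n\,(1+\rho(L_n)).
\end{equation}

\subsection{The wreath power of a pair}\label{sec:wreath}

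The group $E$ defined next is a form of the construction in \cite{RWdense}, which in turn goes back to \cite{Hall}.

Let $(L,U)$ be a pair with $U\neq L$, and denote the trivial coset in $L/U$ by $o$. For $i\in\mathbf Z$, let $T_i$ be the set of sequences $(x_j)_{j<i}$ in $L/U$ having only finitely many terms different from $o$. Each \emph{level} $T_i$ is countably infinite. The disjoint union, $T$, of the levels is a tree in which the children of $v\in T_i$ are the sequences $vx\in T_{i+1}$ with $x\in L/U$. Write $T(v)$ for the set consisting of $v$ and its descendants, and $v_0$ for the constant sequence in $T_0$. Any two vertices have a common ancestor.

Let $P$ be the set of functions $a:T\to L$ such that the \emph{label} $a(v)$ is in $U$ for all but finitely many $v$. Since $U$ fixes $o$, each $a\in P$ determines a unique level-preserving automorphism of $T$ that fixes the constant sequences at all sufficiently negative levels and satisfies
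\[
a\cdot(vx)=(a\cdot v)\,(a(v)x).
\]
The product $(ab)(v)=a(b\cdot v)\,b(v)$ makes $P$ a group acting on $T$. Give $P$ the topology of the restricted product $\bigoplus_T(L,U)$. For fixed $v$, the vertices $a\cdot v$ and $a^{-1}\cdot v$ are locally constant functions of $a$, and it follows that the group operations are continuous. Thus $P$ is a \tdlcsc\ group with compact open subgroup $W:=U^T$. The shift $\tau$, which carries $T_i$ to $T_{i+1}$, induces an automorphism of $P$ preserving $W$. Define
\[
E:=P\rtimes\langle\tau\rangle .
\]

For $l\in L$ and $v\in T$, let $l_v\in P$ have label $l$ at $v$ and trivial labels elsewhere, and put $L_v=\{l_v\mid l\in L\}$. Comparing labels shows that
\begin{equation}\label{eq:conj}
a\,l_v\,a^{-1}=l_{a\cdot v}\qquad\text{if all labels of $a$ on $T(v)$ are trivial.}
\end{equation}
The elements of $O:=\{a\in P\mid a(v)\in U\text{ for all }v\neq v_0\}$ fix $v_0$. Hence $O$ is an open subgroup, and $a\mapsto a(v_0)$ makes $(E,W)$ a cover of $(L,U)$.

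\begin{lemma}\label{lem:E}
\begin{enumerate}
\item\label{E1} The group $P$ is generated by $W$ and the subgroups $L_v$, and $E$ is generated by $W$, $L_{v_0}$ and $\tau$.
\item\label{E2} If $L$ is elementary, then so is $E$. If, further, $\alpha$ is a limit power and $\rho(L)\leq\alpha$, then $\rho(E)\leq\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{E1} If $a(v)=l\notin U$, then $al_v^{-1}$ has fewer labels outside $U$ than $a$ has, which proves the first assertion. The vertex $\tau^iv_0$ can be moved to any vertex in $T_i$ by applying, in turn, suitable elements of $L_{\tau^jv_0}$ for finitely many $j=i-1,i-2,\dots$. Hence, by \eqref{eq:conj}, $\langle L_{v_0},\tau\rangle$ contains every $L_v$.

\eqref{E2} Let $H\ne\triv$ be a compactly generated subgroup of $L$ containing $U$, and put $\beta=\rho(H)$. Denote by $P_H$ the open subgroup of $P$ in which all labels lie in $H$. Denote by $P_{H,k}$ the open subgroup of $P_H$ in which the labels on $T_i$ lie in $U$ whenever $|i|>k$. The conditions `all labels at levels less than $i$ are trivial', for $-k\leq i\leq k+1$, define a finite series of closed normal subgroups in $P_{H,k}$. The top and bottom factors are compact and the others are isomorphic to $\bigoplus_{T_i}(H,U)$. Hence $P_H=\bigcup_kP_{H,k}$ is elementary and, by \eqref{eq:product} and Lemma~\ref{lem:ext},
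\[
\rho(P_H\rtimes\langle\tau\rangle)\leq\beta\cdot\omega^2+1 .
\]
As $H$ runs through an exhaustion of $L$, these open subgroups exhaust $E$. Finally, if $\rho(L)\leq\alpha$, then $\beta<\alpha$ and so $\beta\cdot\omega^2+1<\alpha$.
\end{proof}

\subsection{Admissible pairs}

A pair $(L,U)$ is \emph{admissible} if $L\neq\triv$ and the conjugates of $U$ generate $L$ and have trivial intersection. In that case $U\neq L$, and $E$ acts faithfully on $T$. The pair $(E,W)$ is not admissible, because $E$ maps onto $\mathbf Z$. This is remedied by using three copies of $T$.

Identify $(E^3\rtimes\Sym(3))/P^3$ with $\mathbf Z^3\rtimes\Sym(3)$ and let $L^+$ be the preimage in $E^3\rtimes\Sym(3)$ of
\[
\Lambda:=\left\{(k_1,k_2,k_3)\in\mathbf Z^3\mid k_1+k_2+k_3=0\right\}\rtimes\Sym(3).
\]
With $\sigma$ the transposition $(2\ 3)$, put
\[
U^+:=W^3\rtimes\langle\sigma\rangle\qquad\text{and}\qquad O^+:=(O\times W\times W)\rtimes\langle\sigma\rangle .
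\]
Then $L^+$ acts faithfully and transitively on the disjoint union of three copies of $T$. The notation $L_v$ and $T(v)$ will be used for all three, and $v_0$ is taken in the first. Evaluation at $v_0$ maps $O^+$ onto $L$ and makes $(L^+,U^+)$ a cover of $(L,U)$.

\begin{proposition}\label{prop:plus}
Let $(L,U)$ be admissible.
\begin{enumerate}
\item\label{plus1} Every non-trivial closed normal subgroup of $L^+$ contains $L_{v_0}$.
\item\label{plus2} The pair $(L^+,U^+)$ is admissible.
\item\label{plus3} If $L$ is elementary, then so is $L^+$. If, further, $\alpha$ is a limit power and $\rho(L)\leq\alpha$, then $\rho(L^+)\leq\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
\eqref{plus1} The first step is the usual double commutator argument. Let $N$ be closed and normal and let $x\in N$ move the vertex $v$. Then there is a vertex $z$ such that $T(z)$ and $T(x\cdot z)$ are disjoint. Indeed, if neither of $v$ and $x\cdot v$ descends from the other, take $z=v$. Otherwise, replacing $x$ by $x^{-1}$ if necessary, suppose that $x\cdot v\in T(v)$ and take a child $z$ of $v$ with $x\cdot v\notin T(z)$.

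Let $R(z)$ be the group of elements fixing all vertices outside $T(z)$. For $a,b\in R(z)$, the element $xa^{-1}x^{-1}$ commutes with $a$ and $b$, and so $[a,b]=[[a,x],b]\in N$. Since $L^+$ is transitive on vertices, $N$ contains $[R(z),R(z)]$ for every vertex $z$.

Now let $v'\neq v_0$ be in the same level of the same tree as $v_0$, and let $z$ be a common ancestor of the two. There is $a\in R(z)$ with $a\cdot v_0=v'$ whose only non-trivial labels lie on the path from $z$ to the parent of $v_0$. By \eqref{eq:conj},
\[
u_{v_0}u_{v'}^{-1}=[u_{v_0},a]\in N\qquad\text{for every }u\in U .
\]
As $v'$ runs through the infinite level, $u_{v'}\to1$. Hence $u_{v_0}\in N$ because $N$ is closed. Since the conjugates of $U$ generate $L$, it follows that $L_{v_0}\leq N$.

\eqref{plus2} The group $U^+$ does not contain $L_{v_0}$, and so its conjugates have trivial intersection by \eqref{plus1}. They generate an open normal subgroup, which contains $P^3$ by \eqref{plus1} and Lemma~\ref{lem:E}\eqref{E1}. Its image in $\Lambda$ contains $\Sym(3)$. The image also contains $e_i-e_j$ for distinct standard basis vectors, because that is the commutator of $e_i-e_k$ with $(i\ j)$, where $\{i,j,k\}=\{1,2,3\}$. The image is therefore $\Lambda$.

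\eqref{plus3} Every compactly generated subgroup of $L^+$ lies in $E_1^3\rtimes\Sym(3)$ for some compactly generated open $E_1\leq E$. Apply Lemmas~\ref{lem:ext} and~\ref{lem:E}\eqref{E2}.
\end{proof}

\subsection{A supply of groups of large rank}

Ranks beyond $\omega^\omega+1$ require elementary groups of large rank as input, compare \cite[Problem~9.1]{CMlist}. A construction is given here to keep the argument self-contained. It adapts the wreath product embedding of countable groups in finitely generated groups due to B.~H.~and H.~Neumann \cite{NN}.

\begin{lemma}\label{lem:large}
For every countable ordinal $\beta$ there is an elementary group $H$ with $\rho(H)=\beta$.
\end{lemma}
\begin{proof}
Call $(L,U)$ \emph{slim} if $L$ is elementary, $U$ is not normal in $L$, and $L$ is generated by $N_L(U)$ and a finite set. The group $\Sym(3)$ with a subgroup of order $2$ is an example. Call a cover $(L',U')$ \emph{economical} if $L'$ is elementary and is generated by $O$ and $N_{L'}(U')$. In any cover, $\pi^{-1}(N_L(U))$ normalises $U'$. It follows that an economical cover of a slim pair is slim, and that composites and limits of economical covers are economical.

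By Lemma~\ref{lem:values}, it suffices to show that every slim pair has an economical cover $(L',U')$ with $\rho(L')\geq\beta$. This is done by induction on $\beta$, the case $\beta=0$ being trivial. If $\beta$ is the supremum of smaller ordinals $\beta_n$, apply the inductive hypothesis to each $\beta_n$ in succession and pass to the limit, using \eqref{eq:limit}. It remains to find, for a slim pair $(L,U)$, an economical cover $(L',U')$ with $\rho(L')>\rho(L)$.

By Lemma~\ref{lem:E}, $(E,W)$ is an economical cover of $(L,U)$. Let $E_0\leq P$ be the normal closure of $W$ in $E$. Since $U$ is not normal, there are $u\in U$ and $x\in L/U$ with $ux\neq x$. Put $v=v_0x$ and $v'=v_0(ux)$. Then $l_vl_{v'}^{-1}=[l_v,u_{v_0}]$ belongs to $E_0$ for every $l\in L$. Evaluation at $v$ thus maps the stabiliser of $v$ in $E_0$ onto $L$, and $\rho(E_0)\geq\rho(L)$.

Since $(E,W)$ is slim, $E$ is generated by $W$, a finite set $\Sigma$ and elements $d_i$, $i\in\mathbf Z$, that normalise $W$. Let the free group $D=\langle t,f\rangle$ act on $B=\bigoplus_{\mathbf Z}(E,W)$, with $t$ acting as the shift and $f$ acting on coordinate $i$ as conjugation by $d_i$. Put $L'=B\rtimes D$ and $U'=W^{\mathbf Z}$, and identify $E$ with coordinate $0$. Since $D$ normalises $U'$, the projection $EU'\to E$ makes $(L',U')$ an economical cover of $(E,W)$.

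The subgroup $C=\langle U',\Sigma,D\rangle$ is compactly generated and open. An open normal subgroup $N$ of $C$ contains the copy of $W$ in some coordinate and hence, conjugating by a power of $t$, in coordinate $0$. Furthermore, $N\cap E$ is normalised by $W$, by $\Sigma$ and by all $t^if t^{-i}$, and the last of these induce on $E$ the conjugations by the elements $d_j$. Hence $N\cap E$ is normal in $E$ and contains $E_0$. Therefore $E_0\leq\Res(C)$ and $\rho(L')\geq\rho(E_0)+1>\rho(L)$.
\end{proof}

\section{Simple elementary groups with rank greater than $2$}\label{sec:main}

Repeating the passage from $L$ to $L^+$ yields a simple group in the limit.

\begin{theorem}\label{thm:embed}
For every \tdlcsc\ group $H$ there is a topologically simple \tdlcsc\ group $S$ such that:
\begin{enumerate}
\item $H$ is a quotient of an open subgroup of $S$;
\item $S$ is elementary if $H$ is; and
\item if $H$ is elementary, $\alpha$ is a limit power and $\rho(H)\leq\alpha$, then $\rho(S)\leq\alpha$.
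\end{enumerate}
\end{theorem}
\begin{proof}
Choose compact open subgroups $V_0=V_1\geq V_2\geq\cdots$ of $H$ with trivial intersection. The discrete group $\FSym(\mathbf N)$ of finitary permutations acts on $B=\bigoplus_{i\in\mathbf N}(H,V_i)$. Write $h_i$ for the element $h\in H$ placed in coordinate $i$. Let $L_0$ be the open subgroup of $B\rtimes\FSym(\mathbf N)$ generated by $\prod_iV_i$, by $\FSym(\mathbf N)$ and by all $h_ih_j^{-1}$. Put $U_0=(\prod_iV_i)\rtimes\langle(0\ 1)\rangle$.

\begin{Claim}
The pair $(L_0,U_0)$ is admissible, and (1)--(3) hold with $L_0$ in place of $S$.
\end{Claim}
\begin{proof}[Proof of claim]
The $\FSym(\mathbf N)$-conjugates of $U_0$ have trivial intersection. The normal closure of $U_0$ in $L_0$ contains $\FSym(\mathbf N)$, and hence also $[h_ih_k^{-1},(i\ j)]=h_ih_j^{-1}$ for distinct $i,j,k$. Thus the pair is admissible. Projection to coordinate $0$ maps $L_0\cap B$ onto $H$. Finally, $B\rtimes\FSym(\mathbf N)$ is an increasing union of open subgroups $(H_m^m\rtimes\Sym(m))\times\prod_{i\geq m}V_i$, where $H_m\leq H$ is compactly generated and open. Hence (2) holds, and (3) follows from Lemma~\ref{lem:ext}.
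\end{proof}

Using Proposition~\ref{prop:plus}\eqref{plus2}, define $(L_{n+1},U_{n+1})=(L_n^+,U_n^+)$ for $n\geq0$. Let $S=\bigcup_nG_n$ be the limit of this sequence of covers. Then (1) holds because $G_0$ is open and maps onto $L_0$, while (2) and (3) follow from Proposition~\ref{prop:plus}\eqref{plus3} and \eqref{eq:limit}.

\begin{Claim}\label{claim:simple}
The group $S$ is topologically simple.
\end{Claim}
\begin{proof}[Proof of claim]
Let $N$ be a closed normal subgroup containing $x\neq1$. For all sufficiently large $n$ we have $x\in G_{n+1}\setminus K_{n+1}$. Then $p_{n+1}(N\cap G_{n+1})$ is a non-trivial normal subgroup of $L_n^+$, and it is closed because $K_{n+1}$ is compact. By Proposition~\ref{prop:plus}\eqref{plus1} it contains $(L_n)_{v_0}$, which lies in $O_{n+1}$ and maps onto $L_n$. Hence $p_n(N\cap G_n)=L_n$, that is, $G_n\subseteq NK_n$. Every element of $S$ therefore belongs to $NK_n$ for all large $n$. Since $N$ is closed and the compact groups $K_n$ decrease to $\triv$, it follows that $N=S$.
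\end{proof}
This completes the proof of the theorem.
\end{proof}

\begin{theorem}\label{thm:main}
An ordinal is the decomposition rank of a topologically simple elementary group if and only if it is equal to $2$ or to $\omega^\lambda+1$ with $\lambda$ a countable limit ordinal.
\end{theorem}
\begin{proof}
Finite simple groups have rank $2$. Given a limit power $\alpha$, Lemma~\ref{lem:large} supplies $H$ with $\rho(H)=\alpha$. The group $S$ in Theorem~\ref{thm:embed} then satisfies $\rho(S)\leq\alpha$, and $\rho(S)\geq\alpha$ by Theorem~\ref{thm:Wes}. Hence $\xi(S)=\alpha+1$.

For the converse, let $S$ be topologically simple and elementary with $\alpha:=\rho(S)\geq2$. It is to be shown that $\alpha$ is a limit power.

Consider any compactly generated open $L\leq S$ such that $R:=\Res(L)$ is non-trivial. Fix a compact open $V\leq L$, with respect to which filling is understood, and let $Z_1,\dots,Z_k$ be the subgroups of $L$ given by Lemma~\ref{lem:minimal}. By simplicity, $R^S=S$ and $Z_i^S=S$. Lemma~\ref{lem:fill}\eqref{fill1} therefore gives a finite $F_0\subseteq S$ such that $R^{F_0}$ and all $Z_i^{F_0}$ fill $L$. Put
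\[
O=\langle L,F_0\rangle\qquad\text{and}\qquad N=R^O .
\]
Then $O$ is compactly generated and open and $R\leq N\leq\Res(O)$, so that
\begin{equation}\label{eq:N}
\rho(R)\leq\rho(N)<\alpha .
\end{equation}
Let $\mathcal M$ be the set of compactly generated open subgroups of $N$ that are normalised by $V$. Then $\rho(N)=\sup\{\rho(M)\mid M\in\mathcal M\}$. For each $M\in\mathcal M$, the group $MV$ is compactly generated and open in $S$ and is filled by $N$.

\begin{Claim}\label{claim:add}
$\rho(R)+\omega\leq\rho(N)$.
\end{Claim}
\begin{proof}[Proof of claim]
Since $N$ fills $L$, Lemma~\ref{lem:cocompact} shows that $Y:=N\cap L$ is compactly generated and that $\Res(Y)=R$. In particular $\rho(R)<\rho(N)$. Let $M\in\mathcal M$. By Lemma~\ref{lem:fill}, there is a finite $F\subseteq O$ such that $R^F$ fills $MV$, and then $\rho(R^F)\geq\rho(M)$. Now $R^F\leq\Res(Y^F)$, and $Y^F$ is a non-trivial, compactly generated, closed subgroup of $N$. Hence $\rho(N)>\rho(M)$. As this holds for every $M\in\mathcal M$, the ordinal $\rho(N)$ is a limit, and the claim follows.
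\end{proof}

\begin{Claim}\label{claim:mult}
If $\rho(R)\geq\omega+\beta+1$, then $\beta\cdot\omega\leq\rho(N)$.
\end{Claim}
\begin{proof}[Proof of claim]
Let $Z\leq R$ be closed and have infinite rank. Then $Z^L$ contains some $Z_i$, and so $Z^O$ fills $L$. By Lemma~\ref{lem:fill}\eqref{fill2}, $R\leq Z^O$, whence $Z^O=N$. Thus $Z^O$ fills $MV$ for every $M\in\mathcal M$. Proposition~\ref{prop:stack}, applied with $R$, $O$ and $MV$ in place of $X$, $F$ and $L$, yields
\[
\rho(N)\geq\rho(M)+\beta+1\qquad\text{for every }M\in\mathcal M .
\]
Consequently, $\gamma<\rho(N)$ implies $\gamma+\beta<\rho(N)$. Starting from $\gamma=0$ gives $\beta\cdot n<\rho(N)$ for every $n\in\mathbf N$.
\end{proof}

For each $\gamma<\alpha$, the subgroup $L$ may be chosen with $\rho(R)\geq\max\{\gamma,1\}$, by \eqref{eq:rho}. Claim~\ref{claim:add} and \eqref{eq:N} then give $\gamma+\omega<\alpha$. Hence $\alpha$ is a limit ordinal and $\alpha\geq\omega^2$.

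Let $\beta<\alpha$. If $\beta<\omega^2$, then $\omega+\beta+1<\omega^2$, and otherwise $\omega+\beta+1=\beta+1$. In both cases $\omega+\beta+1<\alpha$, and so $L$ may be chosen to satisfy the hypothesis of Claim~\ref{claim:mult}. Together with \eqref{eq:N}, this shows that
\begin{equation}\label{eq:closed}
\beta\cdot\omega<\alpha\qquad\text{for every }\beta<\alpha .
\end{equation}

Let $\lambda$ be the countable ordinal with $\omega^\lambda\leq\alpha<\omega^{\lambda+1}$, so that $\lambda\geq2$. If $\omega^\lambda<\alpha$, then \eqref{eq:closed} fails for $\beta=\omega^\lambda$. Hence $\alpha=\omega^\lambda$. If $\lambda=\mu+1$, then \eqref{eq:closed} fails for $\beta=\omega^\mu$. Hence $\lambda$ is a limit ordinal.
\end{proof}

The least rank greater than $2$ is already attained by starting from a finite group, and Lemma~\ref{lem:large} is not needed for it.

\begin{example}\label{ex:least}
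Let $L_0=\Sym(3)$ and $U_0$ be a subgroup of order $2$. This pair is admissible, and the proof of Claim~\ref{claim:simple} shows that the limit, $S$, of $L_0,L_0^+,L_0^{++},\dots$ is topologically simple. By Proposition~\ref{prop:plus}\eqref{plus3} and \eqref{eq:limit}, $S$ is elementary and $\rho(S)\leq\omega^\omega$.

The group $L_0^+$ is compactly generated, being generated by $U_0^+$, $(L_0)_{v_0}$ and the natural copy of $\Lambda$. It is not discrete, and so Proposition~\ref{prop:plus}\eqref{plus1} shows that $\Res(L_0^+)\neq\triv$. Hence $\rho(S)\geq2$, and Theorem~\ref{thm:main} forces
\[
\xi(S)=\omega^\omega+1 .
\]
The compact open subgroup $U_\infty$ of $S$ is a pro-$2$ group.
\end{example}

\begin{remark}
(1) The group $S$ in Theorem~\ref{thm:embed} is built from $H$, compact groups and amenable discrete groups by forming extensions, closed subgroups and increasing unions. It is therefore amenable if $H$ is. For $H=\mathbf Q_p\rtimes\mathbf Z$, with $1\in\mathbf Z$ acting as multiplication by $p$, the result is an amenable, topologically simple, elementary group containing an element that normalises no compact open subgroup.\\
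(2) The restriction in Theorem~\ref{thm:main} applies, in particular, to elementary groups that are simple as abstract groups. The groups constructed here have been shown only to be topologically simple, and it is not decided whether an abstractly simple elementary group can have rank greater than $2$.
\end{remark}

\end{document}
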